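\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{An elementary proof of the central limit theorems\\
for geometric functionals of Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a stationary Boolean model with convex grains in $\R^d$, observed
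in a growing convex window $W$. Hug, Last and Schulte proved univariate and
multivariate central limit theorems, with rates, for geometric functionals of
$Z\cap W$. Their proof and the later ones use Malliavin calculus. We give a
short proof in which the window is cut into unit cubes and the grains meeting
one or two cubes are deleted. Independence and the Mecke equation then yield a
single bound of Lindeberg type. This bound gives convergence under second
moments of the typical grain, the known Berry--Esseen rates under third
moments, and intermediate rates in between. We also give direct proofs of the
convergence of the covariances, of the series representing their limit, and of
the positive definiteness of the limiting matrix.

\medskip\noindent
\emph{MSC.} Primary 60D05; secondary 60F05, 60G55.\\
\emph{Key words.} Boolean model, additive functional, intrinsic volume, central
limit theorem, Stein's method, Mecke equation.
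\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a stationary Poisson process $\eta$ of compact convex sets, called
\emph{grains}, in $\R^d$. Their union
\[
Z:=\bigcup_{K\in\eta}K
\]
is the \emph{Boolean model}. Only finitely many grains meet a compact convex
window $W$, so one can evaluate on $Z\cap W$ the intrinsic volumes
$V_0,\ldots,V_d$, which include the Euler characteristic $V_0$ and the volume
$V_d$. The same is true of every \emph{geometric functional}, that is, every
additive, translation invariant, locally bounded and measurable function of
finite unions of convex bodies.

Asymptotic normality was first established for the volume
\cite{Badd80,Mase82,Heinrich05} and the surface area \cite{Molchanov95,HM99}.
The general case is the main result of Hug, Last and Schulte
\cite[Theorems 2.1, 9.1 and 9.3]{HLS}. They expand the functional into its
Wiener--It\^o chaos, estimate all kernels by integral geometry, and control the
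sums over partitions which arise in the Malliavin--Stein bounds of
\cite{PSTU,PZ}.

The shortest earlier proofs known to us are those of Last and Penrose
\cite[Chapter 22]{LP} and of Schulte and Yukich \cite[Section 4.2]{SY}; see
also \cite{BST,HLShyp} for cylinder processes and hyperbolic space. In this
line of work third moments of the typical grain suffice for the rates. The sums
over partitions are avoided by applying a second-order Poincar\'e inequality
\cite{LPS,SY} (see \cite{Tr,TY} for recent versions), which in turn rests on
Mehler's formula and the Poincar\'e inequality for Poisson functionals. To
apply it, one needs fourth moment estimates for first and second order
difference operators, as well as translative integral inequalities.

Our first aim is to prove the central limit theorems without any of these
tools. By additivity, the centered functional is a sum $S=\sum_zX_z$ over
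lattice cubes, where $X_z$ depends only on the grains meeting the cube with
index $z$. As the grains may be arbitrarily large, no two summands need be
independent. However, deleting the grains which meet the cube $y$ makes the
whole sum independent of $X_y$. Deleting also those which meet the cube $z$
makes it independent of everything that happens in the two cubes. These two
deletions give an exact formula, \eqref{eq:identity} below, for the error in
Stein's identity, and a first moment calculation bounds it. The grains are never
truncated, and the shape of a grain matters only through the number of cubes it
meets.

Creating independence in two steps is an idea of Barbour, Karo\'nski and
Ruci\'nski \cite{BKR}, extended to random vectors by Rai\v{c} \cite{Raic}. Chen
and R\"ollin \cite[Sections 1.2 and 2.1]{CR} formulated it for general
couplings, with truncated error terms, and pointed out that it avoids fourth
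moments. Our contribution is to carry it out for the Boolean model by deleting
grains. No theorem from these papers is used.

Our second aim is to treat the limiting covariance matrix in the same
elementary way, so that nothing has to be taken from \cite{HLS}. Its existence
and the rate of convergence follow from a single deletion, and its series
representation follows from inclusion--exclusion. For positive definiteness we
follow \cite{HLS} in looking at small intersections of grains. These are easy
to produce once the number of grains is allowed to be large, because a shrunken
copy of a convex body is an intersection of translates of that body. The
curvature formulas of \cite[Sections 5--7]{HLS} and the lower bounds for the
rates are not revisited here.

Section~\ref{sec:model} states the main theorem and introduces the
decomposition into cubes. Sections~\ref{sec:cov} and~\ref{sec:pos} deal with the
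covariances and their positive definiteness. Section~\ref{sec:stein} contains
the normal approximation argument, and Section~\ref{sec:clt} deduces the main
theorem.

\section{Boolean models and additive functionals}\label{sec:model}

We write $\cK^d$ for the compact convex subsets of $\R^d$, $\cR^d$ for their
finite unions, $B^d$ for the closed unit ball, and $r(K)$ for the inradius of
$K\in\cK^d$. Measurability refers to the Hausdorff metric; see \cite{SW} for
this and for the measurability of unions and intersections. The Poisson process
$\eta$ has intensity measure
\begin{equation}\label{eq:Lambda}
\Lambda(\cdot)=\gamma\iint\I\{K+x\in\cdot\}\,dx\,\Q(dK),
\end{equation}
where $\gamma\in(0,\infty)$ and $\Q$ is the distribution of a nonempty random
convex body $Z_0$, the \emph{typical grain}. Our standing assumption is
\begin{equation}\label{eq:second}
\E V_i(Z_0)^2<\infty,\qquad i=0,\ldots,d.
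\end{equation}
We measure the size of a grain by
\[
v(K):=V_d\bigl(K+\sqrt d\,B^d\bigr),\qquad \xi:=v(Z_0).
\]
Then $v(K)\ge1$ for $K\ne\varnothing$. By Steiner's formula, $v$ is a linear
combination of $V_0,\ldots,V_d$, so $\E\xi^2<\infty$. All error bounds will be
expressed through the increasing function
\[
L(t):=\E\bigl[\xi^2\min\{1,t\xi\}\bigr],\qquad t>0.
\]
By dominated convergence, $L(t)\to0$ as $t\to0$. For $b>0$ and
$\delta\in(0,1]$ we also have
\begin{equation}\label{eq:L}
\min\{1,t\}\le L(t)\le t^\delta\,\E\xi^{2+\delta},\qquad
L(bt)\le\max\{1,b\}L(t).
\end{equation}

A function $\psi\colon\cR^d\to\R$ is \emph{additive} if $\psi(\varnothing)=0$
and $\psi(C\cup D)+\psi(C\cap D)=\psi(C)+\psi(D)$ for $C,D\in\cR^d$. It is
\emph{locally bounded} if
\[
M(\psi):=\sup\bigl\{|\psi(K)|:K\in\cK^d,\ K\subset x+[0,1]^d,\ x\in\R^d\bigr\}
<\infty.
\]
We call $\psi$ \emph{admissible} if it is additive, locally bounded and
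measurable. Thus the geometric functionals are the translation invariant
admissible ones.

For square integrable random vectors $F,F'$ in $\R^m$, let
$\bd_3(F,F'):=\sup_{h\in\cH}|\E h(F)-\E h(F')|$, where $\cH$ consists of the
$C^3$-functions whose partial derivatives of orders two and three are bounded
by $1$ in absolute value. For $m=1$, the Wasserstein distance $\bd_W$ is the
corresponding supremum over all $1$-Lipschitz functions. In both distances,
convergence implies convergence of characteristic functions and hence
convergence in distribution.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:second}, and let $W$ range over the convex bodies with
$r(W)\ge1$.
\begin{enumerate}
\item[\rm(a)] Let $\Psi=(\psi_1,\ldots,\psi_m)$ be a vector of geometric
functionals. As $r(W)\to\infty$, the covariance matrix of
$V_d(W)^{-1/2}\Psi(Z\cap W)$ converges to a matrix $\Sigma$. If $N$ is centered
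Gaussian with covariance matrix $\Sigma$, then
\begin{equation}\label{eq:multi}
\bd_3\biggl(\frac{\Psi(Z\cap W)-\E\Psi(Z\cap W)}{\sqrt{V_d(W)}},N\biggr)
\le c\,L\bigl(V_d(W)^{-1/2}\bigr)+c\,L\bigl(r(W)^{-1}\bigr),
\end{equation}
where $c$ depends only on $d$, $\Lambda$ and $\Psi$.
\item[\rm(b)] Let $\psi$ be admissible, let $\sigma_0>0$, and let $N$ be
standard Gaussian. Whenever $\Var\psi(Z\cap W)\ge\sigma_0V_d(W)$,
\begin{equation}\label{eq:uni}
\bd_W\biggl(\frac{\psi(Z\cap W)-\E\psi(Z\cap W)}{\sqrt{\Var\psi(Z\cap W)}},
N\biggr)\le c\,L\bigl(V_d(W)^{-1/2}\bigr),
\end{equation}
where $c$ depends only on $d$, $\Lambda$, $\psi$ and $\sigma_0$.
\item[\rm(c)] If $\Psi=(V_0,\ldots,V_d)$ and $Z_0$ has interior points with
positive probability, then $\Sigma$ is positive definite.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:rates}
Since $V_d(W)\ge V_d(B^d)r(W)^d$, both bounds tend to zero as $r(W)\to\infty$.
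So convergence in distribution holds under \eqref{eq:second} alone. If
$\E V_i(Z_0)^{2+\delta}<\infty$ for all $i$ and some $\delta\in(0,1]$, then by
\eqref{eq:L} the right-hand sides of \eqref{eq:multi} and \eqref{eq:uni} are at
most constant multiples of
\[
r(W)^{-\delta\min\{d/2,1\}}\qquad\text{and}\qquad V_d(W)^{-\delta/2},
\]
respectively. Theorems 9.1 and 9.3 of \cite{HLS} assume moments of order
$3+\varepsilon$, $\varepsilon\in(0,1]$, for the rates
$r(W)^{-\min\{\varepsilon d/2,1\}}$ and $V_d(W)^{-\varepsilon/2}$. These follow
from the case $\delta=1$, which is the form known from \cite{LP,SY,BST}.
\end{remark}

We use the following basic facts about $\eta$; see
\cite[Theorem 4.1, Corollary 4.10 and Theorem 5.2]{LP}. Its restrictions to
disjoint sets are independent. For measurable $f\ge0$ we have the \emph{Mecke
equation}
\begin{equation}\label{eq:Mecke}
\E\sum_{K\in\eta}f(K,\eta)=\int\E f(K,\eta+\delta_K)\,\Lambda(dK).
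\end{equation}
By iteration, for $f$ nonnegative or $\Lambda^n$-integrable,
\begin{equation}\label{eq:factorial}
\E\sum_{K_1,\ldots,K_n\in\eta\text{ distinct}}f(K_1,\ldots,K_n)
=\int f\,d\Lambda^n.
\end{equation}
Here $\eta$ is regarded as a set, which is legitimate since $\Lambda$ has no
atoms.

For $z\in\Z^d$, put
\[
Q_z:=z+[0,1]^d,\qquad A_z:=\{K\in\cK^d:K\cap Q_z\ne\varnothing\}.
\]
The cubes meeting $K$ lie in $K+\sqrt dB^d$. Moreover,
$\{x:K+x\in A_z\}=Q_z+(-K)$ has volume at most $v(K)$. Hence, for measurable
$q\ge0$,
\begin{equation}\label{eq:count}
\sum_{z\in\Z^d}\I\{K\in A_z\}\le v(K),\qquad
\int_{A_z}q(v(K))\,\Lambda(dK)\le\gamma\,\E[\xi q(\xi)].
\end{equation}
In particular, for all $y\in\Z^d$,
\begin{equation}\label{eq:theta}
a:=\Lambda(A_0)=\Lambda(A_y)\le\gamma\,\E\xi,\qquad
\sum_{z\in\Z^d}\Lambda(A_y\cap A_z)\le\theta:=\gamma\,\E\xi^2.
\end{equation}
Let $\bN$ be the space of counting measures on $\cK^d$ which are finite on each
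$A_z$, and let $Z(\mu)$ be the union of the grains of $\mu\in\bN$. The next
lemma is the classical decomposition into half-open cubes; compare
\cite[Section 9.2]{SW}.

\begin{lemma}\label{lem:cubes}
Every admissible $\psi$ can be written as $\psi=\sum_{z\in\Z^d}\psi^{[z]}$ with
admissible functionals $\psi^{[z]}$ such that
$\psi^{[z]}(C)=\psi^{[z]}(C\cap Q_z)$ for $C\in\cR^d$ and
\begin{equation}\label{eq:cubebound}
\begin{split}
|\psi^{[z]}(K)|&\le2^dM(\psi)\,\I\{K\in A_z\},\\
|\psi^{[z]}(Z(\mu)\cap K)|&\le2^dM(\psi)\,2^{\mu(A_z)}\,\I\{K\in A_z\}
\end{split}
\end{equation}
for $K\in\cK^d$ and $\mu\in\bN$. If $\psi$ is geometric, then in addition
$\psi^{[z]}(C)=\psi^{[0]}(C-z)$.
\end{lemma}

\begin{proof}
For $C\in\cR^d$ and $k\in\Z$, additivity gives
\[
\psi(C\cap\{x_1\ge k\})-\psi(C\cap\{x_1\ge k+1\})
=\psi(C\cap\{k\le x_1\le k+1\})-\psi(C\cap\{x_1=k+1\}).
\]
The left-hand sides sum to $\psi(C)$. Repeating this in the other coordinates,
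we obtain $\psi=\sum_z\psi^{[z]}$ with
\[
\psi^{[z]}(C):=\sum_{T\subset\{1,\ldots,d\}}(-1)^{|T|}\,
\psi\bigl(C\cap\{x\in Q_z:x_i=z_i+1\text{ for }i\in T\}\bigr).
\]
All claims can be read off from this formula, except for the second bound in
\eqref{eq:cubebound}. That bound follows from the first by inclusion--exclusion
over the $\mu(A_z)$ grains which meet $Q_z$.
\end{proof}

In Sections~\ref{sec:cov} and~\ref{sec:stein}, $c$ denotes a constant which
depends only on $d$ and $\Lambda$ and may change from line to line.

\section{Asymptotic covariances of geometric functionals}\label{sec:cov}

For admissible $\psi$ and $K\in\cK^d$, let $\psi^*(K):=\E\psi(Z\cap K)-\psi(K)$.
Note that $\psi(Z\cap K)$ has moments of all orders by Lemma~\ref{lem:cubes}.
We abbreviate $K_{1:n}:=K_1\cap\cdots\cap K_n$ and $K_{1:0}:=\R^d$. The
following result corresponds to \cite[Theorem 3.1]{HLS}.

\begin{theorem}\label{thm:cov}
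Let $\psi$ and $\varphi$ be geometric functionals. There is a number
$\sigma_{\psi,\varphi}\in\R$ such that, for $W\in\cK^d$ with $r(W)\ge1$,
\begin{equation}\label{eq:covrate}
\biggl|\frac{\Cov(\psi(Z\cap W),\varphi(Z\cap W))}{V_d(W)}
-\sigma_{\psi,\varphi}\biggr|\le c\,M(\psi)M(\varphi)\,L\bigl(r(W)^{-1}\bigr).
\end{equation}
It is given by
\begin{equation}\label{eq:series}
\sigma_{\psi,\varphi}=\gamma\sum_{n=1}^\infty\frac1{n!}\iint
\psi^*(K_{1:n})\varphi^*(K_{1:n})\,\Lambda^{n-1}(d(K_2,\ldots,K_n))\,\Q(dK_1).
\end{equation}
\end{theorem}

Formula \eqref{eq:series} will be needed only for positive definiteness. We
prepare the proof with two lemmas, both of which are used again later.

Call a measurable map $f\colon\bN\to\R^m$ \emph{local at} $z\in\Z^d$ if
$f(\mu)$ depends only on the restriction of $\mu$ to $A_z$ and
$\|f(\mu)\|\le2^{\mu(A_z)}$, where $\|\cdot\|$ is the Euclidean norm. We write
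$\mu\setminus A$ for the configuration $\mu$ with all grains from $A$ deleted,
and $\nu_z:=\eta(A_z)$.

\begin{lemma}\label{lem:local}
Let $w,y,z\in\Z^d$, let $A\subset\cK^d$ be measurable, and let $f$ be local at
$z$. Then
\begin{gather}
\|f(\mu)-f(\mu\setminus A)\|\le2\cdot2^{\mu(A_z)}\mu(A_z\cap A),
\qquad\mu\in\bN,\label{eq:delete}\\
\E\,2^{\nu_w+\nu_y+\nu_z}\le e^{7a},\qquad
\E\bigl[2^{\nu_w+\nu_y+\nu_z}\eta(A)\bigr]\le8e^{7a}\Lambda(A).
\label{eq:moments}
\end{gather}
If $\tilde f$ is local at $y$ and both maps are real-valued, then
\begin{equation}\label{eq:covlocal}
|\Cov(\tilde f(\eta),f(\eta))|\le32e^{8a}\Lambda(A_y\cap A_z).
\end{equation}
\end{lemma}

\begin{proof}
The difference in \eqref{eq:delete} vanishes if $\mu(A_z\cap A)=0$, and its norm
is always at most $2\cdot2^{\mu(A_z)}$. H\"older's inequality gives
$\E\,2^{\nu_w+\nu_y+\nu_z}\le\E\,8^{\nu_0}=e^{7a}$. Adding a grain multiplies
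$2^{\nu_w+\nu_y+\nu_z}$ by at most $8$, so the second part of
\eqref{eq:moments} follows from \eqref{eq:Mecke}. Finally, $\tilde f(\eta)$ is
independent of $\eta\setminus A_y$. The covariance therefore equals
\[
\E\bigl[(\tilde f(\eta)-\E\tilde f(\eta))\,
(f(\eta)-f(\eta\setminus A_y))\bigr].
\]
The first factor is at most $2^{\nu_y}+e^a\le2e^a2^{\nu_y}$ in absolute value.
Now apply \eqref{eq:delete} and \eqref{eq:moments}.
\end{proof}

\begin{lemma}\label{lem:window}
For $W\in\cK^d$ with $r(W)\ge1$, let $I:=\{z:Q_z\cap W\ne\varnothing\}$ and
$J:=\{z:Q_z\cap\partial W\ne\varnothing\}$. Then
\[
0\le|I|-V_d(W)\le|J|\le2d(1+\sqrt d)^d\,\frac{V_d(W)}{r(W)}.
\]
\end{lemma}

\begin{proof}
The cubes indexed by $I$ cover $W$, and those indexed by $I\setminus J$ lie in
$W$. This gives the first two inequalities. The cubes indexed by $J$ lie in
$P:=\partial W+\sqrt dB^d$. To bound the volume of $P$, we may assume that
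$r(W)B^d\subset W$. With $u:=\sqrt d/r(W)$ we then have $\sqrt dB^d\subset uW$.
Hence $P\subset(1+u)W$, and if $u<1$, then $P$ misses the interior of $(1-u)W$.
It follows that
\[
|J|\le\bigl((1+u)^d-\max\{1-u,0\}^d\bigr)V_d(W)\le2ud(1+u)^{d-1}V_d(W),
\]
and it remains to use $u\le\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
By scaling, we may assume that $2^dM(\psi)=2^dM(\varphi)=1$. Define
\[
C_{y,z}:=\Cov\bigl(\psi^{[y]}(Z\cap Q_y),\varphi^{[z]}(Z\cap Q_z)\bigr),\qquad
C^W_{y,z}:=\Cov\bigl(\psi^{[y]}(Z\cap W),\varphi^{[z]}(Z\cap W)\bigr).
\]
By \eqref{eq:cubebound} and \eqref{eq:covlocal}, both are bounded in absolute
value by $c\Lambda(A_y\cap A_z)$. By \eqref{eq:theta}, the series
$\sigma_{\psi,\varphi}:=\sum_zC_{y,z}$ converges absolutely and
$|\sigma_{\psi,\varphi}|\le c$. By stationarity it does not depend on $y$. With
$I$ and $J$ from Lemma~\ref{lem:window}, we obtain
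\begin{equation}\label{eq:covdiff}
\Cov(\psi(Z\cap W),\varphi(Z\cap W))-|I|\sigma_{\psi,\varphi}
=\sum_{y\in I}\sum_{z\in\Z^d}(C^W_{y,z}-C_{y,z}).
\end{equation}
The terms with $y,z\in I\setminus J$ vanish. For each remaining pair, every
$K\in A_y\cap A_z$ meets a cube indexed by $J$. Indeed, either $y$ or $z$
belongs to $J$, or else $K$ has points both inside and outside $W$ and thus
meets $\partial W$. By \eqref{eq:count}, the number of remaining pairs with
$K\in A_y\cap A_z$ is therefore bounded by each of
\[
v(K)^2\sum_{w\in J}\I\{K\in A_w\}\qquad\text{and}\qquad
v(K)\sum_{y\in I}\I\{K\in A_y\}.
\]
We use the first bound if $v(K)\le r(W)$ and the second otherwise. Integrating
with \eqref{eq:count}, we see that the absolute value of \eqref{eq:covdiff} is
at most
\[
c|J|\,\E\bigl[\xi^3\I\{\xi\le r(W)\}\bigr]+c|I|\,\E\bigl[\xi^2\I\{\xi>r(W)\}\bigr]
\le cV_d(W)L\bigl(r(W)^{-1}\bigr).
\]
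Replacing $|I|$ by $V_d(W)$ in \eqref{eq:covdiff} costs at most $c|J|$. In view
of Lemma~\ref{lem:window} and \eqref{eq:L}, this proves \eqref{eq:covrate}.

We turn to \eqref{eq:series}. For a finite set $\alpha$ of grains of $\eta$, let
$K_\alpha$ be their intersection, with $K_\varnothing:=\R^d$. For admissible
$\chi$ and $K\in\cK^d$, inclusion--exclusion reads
\begin{equation}\label{eq:IE}
\chi(K)-\chi(Z\cap K)=\sum_\alpha(-1)^{|\alpha|}\chi(K\cap K_\alpha).
\end{equation}
Taking expectations with \eqref{eq:factorial} gives the familiar formula
(compare \cite[Theorem 9.1.2]{SW})
\begin{equation}\label{eq:star}
\chi^*(K)=-\sum_{p=0}^\infty\frac{(-1)^p}{p!}\int\chi(K\cap K_{1:p})\,d\Lambda^p.
\end{equation}
The convergence is absolute, since $\chi$ is bounded on the convex bodies
contained in $K$ by Lemma~\ref{lem:cubes}, and the bodies meeting $K$ have
finite $\Lambda$-measure.

Now multiply the identities \eqref{eq:IE} for $(\psi^{[0]},Q_0)$ and
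$(\varphi^{[z]},Q_z)$. We split the two sets of grains into their common part
$\alpha$ and the remainders $\beta$ and $\beta'$. The product becomes
\[
\sum_{\alpha,\beta,\beta'\text{ pairwise disjoint}}(-1)^{|\beta|+|\beta'|}\,
\psi^{[0]}(Q_0\cap K_\alpha\cap K_\beta)\,
\varphi^{[z]}(Q_z\cap K_\alpha\cap K_{\beta'}),
\]
and the absolute values of the terms add up to at most $2^{\nu_0+\nu_z}$. By
\eqref{eq:factorial}, the terms with $(|\alpha|,|\beta|,|\beta'|)=(n,p,q)$
contribute to the expectation $1/(n!\,p!\,q!)$ times the corresponding
$\Lambda^{n+p+q}$-integral. We sum over $p$ and $q$ using \eqref{eq:star}. The
term $n=0$ is then the product of the expectations, and so
\[
C_{0,z}=\sum_{n=1}^\infty\frac1{n!}\int
\psi^{[0]*}(K_{1:n})\,\varphi^{[z]*}(K_{1:n})\,d\Lambda^n.
\]
By \eqref{eq:cubebound}, the integrand is bounded by $c$ and vanishes unless
$K_1,\ldots,K_n\in A_0\cap A_z$. Since
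$\sum_z\sum_{n\ge1}\Lambda(A_0\cap A_z)^n/n!\le\theta e^a$, Fubini's theorem
allows us to sum over $z$ under the integral, which turns $\varphi^{[z]*}$ into
$\varphi^*$. Next we insert \eqref{eq:Lambda} for $K_1$ and use the translation
invariance of $\Lambda$ and $\varphi^*$. This yields \eqref{eq:series}, but with
$\int\psi^{[0]*}(K_{1:n}+x)\,dx$ in place of $\psi^*(K_{1:n})$. The two
expressions agree, because stationarity gives
$\psi^{[0]*}(K-z)=\psi^{[z]*}(K)$ and hence
\[
\int\psi^{[0]*}(K+x)\,dx=\int_{Q_0}\sum_{z\in\Z^d}\psi^{[z]*}(K+x)\,dx
=\psi^*(K),\qquad K\in\cK^d.\qedhere
\]
\end{proof}

\begin{remark}
If $\E\xi^3<\infty$, one can use the first bound for the number of pairs for all
$K$. With the constants of Lemmas~\ref{lem:local} and~\ref{lem:window}, the
left-hand side of \eqref{eq:covrate} is then at most
\[
192\,d\,4^d(1+\sqrt d)^d\,e^{8\gamma\E\xi}\,\gamma\,\E\xi^3\;
\frac{M(\psi)M(\varphi)}{r(W)}.
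\]
\end{remark}

\section{Positive definiteness}\label{sec:pos}

Let $\psi_0,\ldots,\psi_d$ be geometric functionals for which there are
constants $\beta_0,\ldots,\beta_d>0$ with
\begin{equation}\label{eq:homog}
\psi_k(tK)=t^k\psi_k(K),\qquad|\psi_k(K)|\ge\beta_k\,r(K)^k
\end{equation}
for all $t>0$ and all $K\in\cK^d$ with interior points. The intrinsic volumes
satisfy \eqref{eq:homog} with $\beta_k=V_k(B^d)$, since they are homogeneous and
monotone on $\cK^d$. The following result is \cite[Theorem 4.1]{HLS}.

\begin{theorem}\label{thm:pos}
If \eqref{eq:homog} holds and $Z_0$ has interior points with positive
probability, then the matrix $(\sigma_{\psi_k,\psi_l})_{k,l=0,\ldots,d}$ is
positive definite.
\end{theorem}

\begin{proof}
Suppose that $\sigma_{\psi,\psi}=0$ for some $\psi=\sum_{l=k}^d\lambda_l\psi_l$
with $\lambda_k\ne0$. By \eqref{eq:series} and translation invariance,
$\psi^*(K_{1:n})=0$ holds $\Lambda^n$-almost everywhere for every $n\ge1$.
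Formula \eqref{eq:star} has the inverse
\[
\psi(K)=-\sum_{q=0}^\infty\frac1{q!}\int\psi^*(K\cap K_{1:q})\,d\Lambda^q.
\]
To check this, insert \eqref{eq:star} on the right. The double series converges
absolutely, and $\sum_{p+q=j}(-1)^p/(p!\,q!)=\I\{j=0\}$. By Fubini's theorem we
conclude that
\begin{equation}\label{eq:vanish}
\psi(K_{1:n})=0\quad\text{$\Lambda^n$-almost everywhere, for every }n\ge1.
\end{equation}

Let $\rho$ and $R$ be as in Lemma~\ref{lem:small} below. If $K\in\cK^d$
satisfies $\varepsilon\rho B^d\subset K\subset\varepsilon RB^d$ with
$\varepsilon\in(0,1)$, then \eqref{eq:homog} gives
\[
|\psi(K)|=\Bigl|\sum_{l=k}^d\lambda_l\varepsilon^l\psi_l(\varepsilon^{-1}K)\Bigr|
\ge|\lambda_k|\beta_k\rho^k\varepsilon^k-c'\varepsilon^{k+1}.
\]
Here $c'$ does not depend on $K$ or $\varepsilon$, because each $\psi_l$ is
bounded on the convex bodies contained in $RB^d$. For small $\varepsilon$ the
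right-hand side is positive, so Lemma~\ref{lem:small} contradicts
\eqref{eq:vanish}.
\end{proof}

That $\sigma_{\psi,\psi}=0$ forces \eqref{eq:vanish} is known; see
\cite[Exercise 22.4]{LP} and \cite[Theorem 4.6]{HLW}. The following lemma takes
the place of the analysis of support cones in \cite[Lemma 4.2]{HLS}.

\begin{lemma}\label{lem:small}
Let $Z_0$ have interior points with positive probability. Then there are
$\rho,R>0$ such that for every $\varepsilon\in(0,1)$ there is an $n\in\N$ with
\[
\Lambda^n\bigl(\{(K_1,\ldots,K_n):
\varepsilon\rho B^d\subset K_{1:n}\subset\varepsilon RB^d\}\bigr)>0.
\]
\end{lemma}

\begin{proof}
We use the cancellation law: for nonempty convex bodies, $C+E\subset D+E$
implies $C\subset D$, as one sees by comparing support functions.

The support of $\Lambda$ is translation invariant, and its complement is a null
set. Hence it contains a body $K$ with $2\rho B^d\subset K\subset\frac12RB^d$
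for some $\rho,R>0$. Since $K=\varepsilon K+(1-\varepsilon)K$, cancellation shows
that $y+(1-\varepsilon)K\subset K$ if and only if $y\in\varepsilon K$.
Consequently,
\[
\varepsilon K=\bigcap_{x\in(1-\varepsilon)K}(K-x)
=\bigcap_{x\in(1-\varepsilon)K}\ \bigcap_{0<u<\varepsilon\rho}(K-x+uB^d).
\]
This set lies in the interior of $\varepsilon RB^d$. By compactness, there are
$x_1,\ldots,x_n\in(1-\varepsilon)K$ and $u\in(0,\varepsilon\rho)$ with
$\bigcap_{i=1}^n(K-x_i+uB^d)\subset\varepsilon RB^d$.

Consider the tuples in which each $K_i$ has Hausdorff distance less than $u$
from $K-x_i$. They form a set of positive $\Lambda^n$-measure and satisfy
$K_{1:n}\subset\varepsilon RB^d$. Moreover,
$2\varepsilon\rho B^d\subset K-x_i\subset K_i+\varepsilon\rho B^d$, so
$\varepsilon\rho B^d\subset K_i$ for each $i$ by cancellation.
\end{proof}

\section{Normal approximation via deletion of grains}\label{sec:stein}

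Let $\cG$ be the class of $C^1$-functions $g\colon\R^m\to\R$ with
\[
\|\nabla g(x)-\nabla g(x')\|\le\min\{1,\|x-x'\|\},\qquad x,x'\in\R^m.
\]
Each $g\in\cG$ has a bounded gradient. For a centered, square integrable random
vector $F$ in $\R^m$ with covariance matrix $\Sigma_F$, we measure the failure
of Gaussian integration by parts by
\[
\Delta(F):=\sup_{g\in\cG}\bigl\|\E[Fg(F)]-\Sigma_F\,\E\nabla g(F)\bigr\|.
\]
The central estimate of the paper is the following.

\begin{theorem}\label{thm:stein}
Let $I\subset\Z^d$ be finite. For $z\in I$, let $X_z=f_z(\eta)$, where
$f_z\colon\bN\to\R^m$ is local at $z$ and $\E X_z=0$. Then
$S:=\sum_{z\in I}X_z$ satisfies
\[
\Delta(tS)\le c\,|I|\,t^2L(t),\qquad t>0.
\]
\end{theorem}

\begin{proof}
Fix $g\in\cG$. A superscript $y$ on $X_z$ or $S$ means that $\eta$ is replaced
by $\eta\setminus A_y$, and a superscript $yz$ means that it is replaced by
$\eta\setminus(A_y\cup A_z)$. For $y,z\in I$, we define
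\[
U_{yz}:=X_y(X_z-X_z^y)^\top,\qquad
G_y:=\int_0^1\nabla g\bigl(utS+(1-u)tS^y\bigr)\,du,\qquad
G_{yz}:=\nabla g(tS^{yz}).
\]

The vector $X_y$ is centered and independent of $\eta\setminus A_y$. Hence
$\E U_{yz}=\E[X_yX_z^\top]$, so that $\Sigma_{tS}=t^2\sum_{y,z\in I}\E U_{yz}$.
For the same reason,
\[
\E[tSg(tS)]=t\sum_{y\in I}\E\bigl[X_y\bigl(g(tS)-g(tS^y)\bigr)\bigr]
=t^2\sum_{y,z\in I}\E[U_{yz}G_y].
\]
The matrix $U_{yz}$ depends only on the grains in $A_y\cup A_z$, so it is
independent of $G_{yz}$. Therefore
\begin{equation}\label{eq:identity}
\begin{split}
&\E[tSg(tS)]-\Sigma_{tS}\,\E\nabla g(tS)\\
&\qquad=t^2\sum_{y,z\in I}\Bigl(\E\bigl[U_{yz}(G_y-G_{yz})\bigr]
+\E[U_{yz}]\,\E\bigl[G_{yz}-\nabla g(tS)\bigr]\Bigr).
\end{split}
\end{equation}

We now fix $y,z\in I$ and bound the two terms on the right. By
\eqref{eq:delete}, the operator norm of $U_{yz}$ satisfies
\begin{equation}\label{eq:U}
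\|U_{yz}\|\le2\cdot2^{\nu_y+\nu_z}\,\eta(A_y\cap A_z).
\end{equation}
The function
\[
D(\mu):=2\sum_{w\in I}2^{\mu(A_w)}\mu\bigl(A_w\cap(A_y\cup A_z)\bigr)
\]
is increasing in $\mu$. Thus \eqref{eq:delete} also shows that $\|S-S^{yz}\|$
and $\|S^y-S^{yz}\|$ are at most $D(\eta)$. As $g\in\cG$, it follows that
\begin{equation}\label{eq:G}
\|G_y-G_{yz}\|\le\min\{1,tD(\eta)\},\qquad
\|G_{yz}-\nabla g(tS)\|\le\min\{1,tD(\eta)\}.
\end{equation}
For nonempty $K\in\cK^d$ we have
\[
D(\eta+\delta_K)\le4\sum_{w\in I}2^{\nu_w}
\bigl(\eta(A_w\cap A_y)+\eta(A_w\cap A_z)+\I\{K\in A_w\}\bigr).
\]
By \eqref{eq:moments}, \eqref{eq:theta} and \eqref{eq:count}, this gives
\[
\E\bigl[2^{\nu_y+\nu_z}D(\eta+\delta_K)\bigr]
\le4e^{7a}\bigl(16\theta+v(K)\bigr)\le c\,v(K).
\]
Since also $\E\,2^{\nu_y+\nu_z}\le c$, we obtain
\begin{equation}\label{eq:H}
H(K):=\E\bigl[2^{\nu_y+\nu_z}\min\{1,tD(\eta+\delta_K)\}\bigr]
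\le c\min\{1,tv(K)\}.
\end{equation}

For the first term in \eqref{eq:identity}, the bounds \eqref{eq:U} and
\eqref{eq:G} and the Mecke equation yield
\[
\bigl\|\E[U_{yz}(G_y-G_{yz})]\bigr\|\le8\int_{A_y\cap A_z}H(K)\,\Lambda(dK).
\]
The second term satisfies the same bound with $c$ in place of $8$. Indeed,
$\|\E U_{yz}\|\le c\Lambda(A_y\cap A_z)$ by \eqref{eq:U} and
\eqref{eq:moments}, and $\E\min\{1,tD(\eta)\}\le H(K)$ for every $K$. Inserting
\eqref{eq:H} and using both parts of \eqref{eq:count}, we conclude that
\begin{align*}
\Delta(tS)&\le ct^2\sum_{y,z\in I}\int_{A_y\cap A_z}\min\{1,tv(K)\}\,\Lambda(dK)\\
&\le ct^2\sum_{y\in I}\int_{A_y}v(K)\min\{1,tv(K)\}\,\Lambda(dK)
\le c\,|I|\,t^2L(t).\qedhere
\end{align*}
\end{proof}

The passage from $\Delta$ to the two distances is standard. It uses Gaussian
interpolation, as in \cite{PZ}, and Stein's equation. We include the argument.

\begin{lemma}\label{lem:distances}
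Let $F$ be a centered, square integrable random vector in $\R^m$, and let $N$ be
centered Gaussian with a possibly singular covariance matrix $(\sigma_{kl})$.
Then
\[
\bd_3(F,N)\le m^2\Delta(F)+\frac12\sum_{k,l=1}^m|\sigma_{kl}-\Cov(F_k,F_l)|.
\]
If $m=1$ and $\Var F=\Var N=1$, then $\bd_W(F,N)\le2\Delta(F)$.
\end{lemma}

\begin{proof}
Take $N$ independent of $F$ and let $h\in\cH$. Since $\nabla h$ grows at most
linearly, $\phi(u):=\E h(\sqrt uF+\sqrt{1-u}\,N)$ is continuous on $[0,1]$ and
may be differentiated under the expectation on $(0,1)$. For fixed $u\in(0,1)$,
put
\[
g_k(x):=u^{-1/2}\,\E\,(\partial_kh)\bigl(\sqrt u\,x+\sqrt{1-u}\,N\bigr).
\]
Gaussian integration by parts, $\E[N_kf(N)]=\sum_l\sigma_{kl}\E\,\partial_lf(N)$,
gives
\[
\phi'(u)=\frac12\sum_{k=1}^m
\E\Bigl[F_kg_k(F)-\sum_{l=1}^m\sigma_{kl}\,\partial_lg_k(F)\Bigr].
\]
The first and second partial derivatives of $g_k$ are bounded by $1$, so
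$g_k/(2m)\in\cG$. Replacing $\sigma_{kl}$ by $\Cov(F_k,F_l)$ changes $\phi'(u)$
by at most $\frac12\sum_{k,l}|\sigma_{kl}-\Cov(F_k,F_l)|$ and leaves a quantity
bounded by $m^2\Delta(F)$. Integration over $u$ proves the first claim.

For $m=1$ and a $1$-Lipschitz function $h$, Stein's equation
$g'(x)-xg(x)=h(x)-\E h(N)$ has a $C^1$-solution such that $|g'|\le\sqrt{2/\pi}$
and $g'$ is $2$-Lipschitz \cite[Lemma 2.4]{CGS}. Then $g/2\in\cG$, and the second
claim follows by setting $x=F$ and taking expectations.
\end{proof}

\section{Central limit theorems}\label{sec:clt}

It remains to put the pieces together. Constants may now also depend on the
functionals and on $\sigma_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi=(\psi_1,\ldots,\psi_m)$ be a vector of admissible functionals, let
$r(W)\ge1$, and let $I$ be as in Lemma~\ref{lem:window}, so that
$|I|\le cV_d(W)$. Put $b:=1+2^d(1+e^a)\sum_{k=1}^mM(\psi_k)$. By
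Lemma~\ref{lem:cubes}, applied to each component, the map
\[
f_z(\mu):=b^{-1}\bigl(\Psi^{[z]}(Z(\mu)\cap W)-\E\Psi^{[z]}(Z\cap W)\bigr)
\]
is local at $z$, and
\[
F:=\Psi(Z\cap W)-\E\Psi(Z\cap W)=b\sum_{z\in I}f_z(\eta).
\]
Theorem~\ref{thm:stein} and \eqref{eq:L} therefore give
\begin{equation}\label{eq:final}
\Delta(tF)\le c\,V_d(W)\,t^2L(t),\qquad t>0.
\end{equation}

In part (a), Theorem~\ref{thm:cov} shows that the covariance matrices converge
to $\Sigma=(\sigma_{\psi_k,\psi_l})$, which is thus positive semidefinite. We
take $t=V_d(W)^{-1/2}$ and apply Lemma~\ref{lem:distances} to $tF$. The two
terms of the bound are controlled by \eqref{eq:final} and \eqref{eq:covrate},
and \eqref{eq:multi} follows.

In part (b), we take $m=1$ and $t=(\Var F)^{-1/2}\le(\sigma_0V_d(W))^{-1/2}$.
By \eqref{eq:final} and \eqref{eq:L}, $\Delta(tF)\le cL(V_d(W)^{-1/2})$. The
second claim of Lemma~\ref{lem:distances} now gives \eqref{eq:uni}.

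Part (c) is Theorem~\ref{thm:pos} for $\psi_k=V_k$.
\end{proof}

\begin{remark}
Translation invariance played no role in \eqref{eq:final}. Hence, for any vector
of admissible functionals, the $\bd_3$-distance between $V_d(W)^{-1/2}F$ and the
centered Gaussian vector with the same covariance matrix is at most
$cL(V_d(W)^{-1/2})$.
\end{remark}

\end{document}
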